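\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage[top=1.15in,bottom=1.15in,left=1.25in,right=1.25in,heightrounded]{geometry}
\usepackage{txfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title[The Nonlocal $\overline{\partial}$-Problem and Finite Gap Solutions]{On Solvability of the Nonlocal $\overline{\partial}$-Problem and Finite Gap Solutions to (2+1) Dimensional Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nabelek solved the nonlocal $\overline{\partial}$-problem by a linear integral equation, assuming that its operator has trivial nullspace. We determine when this assumption holds. The operator is either never invertible, or invertible outside a discrete set of $x$ for every $y$ and $t$, and we characterize the two cases. For dressing functions with nonlocal overlap on pairs of arcs, the criterion is an explicit condition on the product of the weights. For nonnegative weights on noncrossing pairs of real intervals we prove invertibility at every real point, which gives global smooth solutions to the KP-2 equation. We then answer Nabelek's question on finite gap solutions. The finite gap solutions to the KP equation on compact Riemann surfaces of genus $g$ are exactly the solutions produced by $g$ pairs of analytic arcs with constant reciprocal weights. The construction also gives the finite gap wave functions of the (2+1)D Kaup--Broer system.
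\end{abstract}
\maketitle

\section{Introduction}

We write the complex Kadomtsev--Petviashvili (KP) equation as
\begin{equation}\label{KP} (4u_t+6uu_x-u_{xxx})_x=3u_{yy}. \end{equation}
It is the KP-2 equation for real $y$ and the KP-1 equation for imaginary $y$, and it contains the KdV equation as a reduction. Ablowitz, Bar Yaacov and Fokas \cite{ABF83} brought the $\overline{\partial}$-problem into its scattering theory. Zakharov and Manakov \cite{ZM85} made the nonlocal $\overline{\partial}$-problem
\begin{equation}\label{dbar} \frac{\partial\chi}{\partial\bar\lambda}(\lambda)=\iint_{\C}R(\lambda,\nu)\chi(\nu)\,d^2\nu,\qquad \chi(\infty)=1, \end{equation}
the basis of a dressing method for (2+1)D systems. One such system is the (2+1)D Kaup--Broer (KB) system \cite{NZ20}.

Nabelek \cite{N21} considered dressing functions $R$ carried by points, arcs and plane regions. His main theorem solves \eqref{dbar} by an integral equation, provided that its operator $\cL$ is well defined and has trivial nullspace. He left two questions open. The first is solvability in the presence of \emph{nonlocal overlap}, where $\chi$ is evaluated on its own singular set and $\cL$ is a singular integral operator. The second is how to obtain the finite gap solutions of KP and other (2+1)D systems from such dressing functions.

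More is known in (1+1)D. Overlapping data define the primitive solutions of KdV \cite{DZZ16}. The soliton gas with one weight and no overlap was analyzed in \cite{GGJM21}. For two positive weights and the identification $\lambda\mapsto-\lambda$, unique solvability follows from an $L^2$ positivity argument; see \cite{YGJ26} for a recent version. Real finite gap KdV solutions are primitive up to a Galilean transformation \cite{N20}, and a hyperelliptic family of KB solutions is primitive \cite{NZ20}. These arguments use a global involution of the spectral plane, which is absent for KP.

In (2+1)D, the overlapping equations were written down formally in \cite{N20b}. Fredholm determinants give KP tau functions in \cite{PS88}, and for $\overline{\partial}$-problems on plane domains in \cite{BGO23}. Finite gap solutions also have a planar description by Poincar\'e series of Schottky groups \cite{BBEIM94,LYY26}. To our knowledge neither of the two questions has been answered for KP.

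We use square integrable densities in place of the H\"older densities of \cite{N21}. When arcs overlap, $\cL$ need not preserve the H\"older class, and already for KdV the finite gap densities are unbounded at the endpoints \cite{N20}.

\begin{definition}\label{def1}
\emph{Dressing data} consist of a finite measure space $(\Sigma,\mu)$ and bounded measurable functions $\zeta,\eta,r:\Sigma\to\C$. We require that $\eta(s)\neq\zeta(s')$ for almost every $(s,s')$, and that
\[ Cf(s)=\lim_{\varepsilon\to0}\frac1\pi\int_{|\eta(s)-\zeta(s')|>\varepsilon}\frac{f(s')\,d\mu(s')}{\eta(s)-\zeta(s')} \]
exists as a weak limit of operators on $L^2(\mu)$. Let $K_\zeta,K_\eta$ be the closures of $\zeta(\Sigma),\eta(\Sigma)$. For a phase $\phi$ holomorphic near $K_\zeta\cup K_\eta$ put
\[ r_\phi=r\,e^{\phi(\eta)-\phi(\zeta)},\qquad R(\lambda,\nu)=\int_\Sigma r_\phi\,\delta(\lambda-\zeta)\,\delta(\nu-\eta)\,d\mu,\qquad \cL=1-r_\phi C. \]
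Unless stated otherwise $\phi(\lambda)=\lambda x+\lambda^2y+\lambda^3t$, and we write $\cL(\bt)$ with $\bt=(x,y,t)\in\C^3$.
\end{definition}

The dressing functions of \cite{N21} arise when $\Sigma$ is a disjoint union of points, intervals and plane regions. The requirement on $C$ is the $L^2$ form of the assumption that $\cL$ is well defined. It is automatic if $K_\zeta\cap K_\eta=\emptyset$. We seek
\begin{equation}\label{chi} \chi(\lambda)=c+\frac1\pi\int_\Sigma\frac{f\,d\mu}{\lambda-\zeta},\qquad f\in L^2(\mu), \end{equation}
with $c=1$, and read $\chi(\eta)$ as the principal value $c+Cf$. Then \eqref{dbar} takes the form $\cL f=r_\phi$.

Transposes refer to the pairing $\langle f,h\rangle=\int fh\,d\mu$. The following spaces do not depend on $\bt$:
\begin{align*}
N&=\{f\in L^2:\ f=rCf,\ \ \langle\zeta^n,f\rangle=0\text{ for all }n\ge0\},\\
N'&=\{h\in L^2:\ h=C^T(rh),\ \ \langle\eta^n,rh\rangle=0\text{ for all }n\ge0\}.
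\end{align*}
They describe the solutions of the homogeneous problem and of its transpose that vanish identically near $\lambda=\infty$.

\begin{theorem}\label{thm1}
If $\cL(0)$ is Fredholm of index $\kappa$, then for every $(y,t)\in\C^2$ and all $x$ outside a discrete subset of $\C$,
\begin{equation}\label{dim} \dim\ker\cL(x,y,t)=\max(\dim N,\ \kappa+\dim N'). \end{equation}
For arbitrary dressing data the following are equivalent.
\begin{enumerate}
\item[(a)] $\cL(\bt)$ is invertible for some $\bt$.
\item[(b)] For every $(y,t)$, $\cL(x,y,t)$ is invertible outside a discrete set of $x$.
\item[(c)] $\cL(0)$ is Fredholm of index zero and $N=N'=0$.
\end{enumerate}
In this case there is an entire function $\tau(\bt)$ that vanishes exactly where $\cL(\bt)$ is not invertible, and
\begin{equation}\label{u} u=\frac2\pi\,\partial_x\int_\Sigma\cL^{-1}r_\phi\,d\mu=-2\partial_x^2\log\tau \end{equation}
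solves \eqref{KP}.

Moreover, $N=N'=0$ if each of $K_\zeta,K_\eta$ has empty interior and connected complement. All of \emph{(c)} holds if each of $K_\zeta,K_\eta$ lies in the unbounded component of the complement of the other.
\end{theorem}

We next consider the overlapping data that generalize the primitive solutions of KdV. Let $I=[-1,1]$. An \emph{analytic arc} is a map $I\to\C$ that extends univalently to a neighborhood of $I$.

\begin{definition}\label{def2}
\emph{Primitive data} consist of $2g$ analytic arcs $a_j,b_j$ with disjoint images and continuous weights $p_j,q_j:I\to\C$, for $1\le j\le g$. The space $\Sigma$ is the union of $2g$ copies of $I$ with Lebesgue measure, on which
\[ (\zeta,\eta,r)=(a_j,\,b_j,\,p_ja_j')\qquad\text{or}\qquad(\zeta,\eta,r)=(b_j,\,a_j,\,q_jb_j'). \]
The data are \emph{positive} if the arcs are real, $a_j'>0>b_j'$, $b_j(-1)<a_j(-1)$, $p_j,q_j\ge0$, and any two of the intervals $J_j=[b_j(1),a_j(1)]$ are nested or disjoint.
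\end{definition}

The KdV case is $b_j=-a_j$, where $p_j,q_j$ are the functions $R_1,R_2$ of \cite{N20}.

\begin{theorem}\label{thm2}
Primitive data satisfy \emph{(a)--(c)} if and only if, for every $j$,
\begin{equation}\label{crit} p_j(s)q_j(s)\neq-1\ \text{ for all }s\in I,\qquad p_j(\pm1)q_j(\pm1)\notin(-\infty,-1]. \end{equation}
\end{theorem}

\begin{theorem}\label{thm3}
For positive primitive data, $\cL(\bt)$ is invertible for every $\bt\in\R^3$. Hence \eqref{u} is a real, real analytic solution to the KP-2 equation on all of $\R^3$.
\end{theorem}

By a \emph{finite gap solution} of genus $g\ge1$ we mean one of Krichever's solutions \cite{K77}
\begin{equation}\label{theta} u=-2\partial_x^2\log\theta(\mathbf Ux+\mathbf Vy+\mathbf Wt+\mathbf Z)+\mathrm{const}. \end{equation}
It is built from any compact Riemann surface $X$ of genus $g$, a point $P\in X$, a local parameter $1/k$ at $P$, and a line bundle $\Lambda$ of degree $g$.

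The real regular KP-2 solutions among these are described by the Dubrovin--Natanzon conditions \cite{DN89}. These say that $X$ has an antiholomorphic involution $\sigma$ with $g+1$ fixed ovals $O_0,\dots,O_g$, that $P\in O_0$ and $k\circ\sigma=\bar k$, and that $\Lambda=\mathcal O(D)$ where $D$ has one point on each of $O_1,\dots,O_g$.

\begin{theorem}\label{thm4}\leavevmode
\begin{enumerate}
\item[(i)] Every finite gap solution of genus $g$ equals \eqref{u} for primitive data with $g$ pairs of arcs and constant weights $p_j=1/q_j$. For these data $\cL(\bt)$ is invertible exactly where the theta function in \eqref{theta} is nonzero.
\item[(ii)] Conversely, primitive data with $g$ pairs of arcs and analytic weights $p_j=1/q_j$ produce a finite gap solution of genus $g$.
\item[(iii)] Under the Dubrovin--Natanzon conditions, \eqref{theta} equals $\tilde u(x+3\gamma t,y,t)-2\gamma$, where $\gamma\in\R$ and $\tilde u$ comes from positive primitive data with constant weights $p_j=1/q_j$.
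\end{enumerate}
\end{theorem}

Part (iii) is the KP-2 counterpart of the main theorem of \cite{N20}. Proposition \ref{prop} treats Baker--Akhiezer functions with any number of essential singularities, which covers the KB system.

Several ingredients have precedents. The rank one identity \eqref{rank} is a familiar source of tau functions \cite{GK04}. Statement (b) is analogous to the generic transversality theorem of Segal and Wilson \cite[\S8]{SW85} for points of their Grassmannian. The square roots in \eqref{glue} play the role of the quartic root used for KdV in \cite{N20}. The zero count behind Theorem \ref{thm3} is modeled on the count of divisor points on ovals in finite gap theory \cite{DN89}.

\section{Solvability of the Nonlocal $\overline{\partial}$-Problem}

\subsection{General Dressing Functions}

We prove Theorem \ref{thm1}. Passing to the limit in the truncated integrals gives
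\begin{equation}\label{rank} \eta\,Cf-C(\zeta f)=\frac1\pi\langle1,f\rangle. \end{equation}
We work with the conjugate operator
\[ M(\bt)=e^{\phi(\zeta)}\cL(\bt)e^{-\phi(\zeta)}=1-re^{\phi(\eta)}Ce^{-\phi(\zeta)}. \]
By \eqref{rank},
\begin{equation}\label{Mx} M_xv=-\frac1\pi\,re^{\phi(\eta)}\langle e^{-\phi(\zeta)},v\rangle. \end{equation}
In the same way $M_y$ and $M_t$ are sums of two and three rank one operators with entire factors. Thus $M(\bt)-M(0)$ is an entire function with values in the trace class. In particular, the Fredholm property and the index do not depend on $\bt$.

Suppose that $\langle\zeta^n,v\rangle=0$ for all $n$. Then \eqref{rank} gives $C(\zeta^nv)=\eta^nCv$, and expanding the exponential gives $M(\bt)v=M(0)v$. So for every $\bt$, the space $N$ consists of the elements of $\ker M(\bt)$ with vanishing moments. By the transpose of \eqref{rank}, $N'$ consists of the $h\in\ker M(\bt)^T$ with $\langle\eta^n,rh\rangle=0$ for all $n$. This proves that (a) implies (c). In the Fredholm case it also proves the inequality $\ge$ in \eqref{dim} at every point.

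Now assume that $M$ is Fredholm, and fix $y,t$. Locally in $x$, a Schur complement reduces $M(x)$ to a finite holomorphic matrix. Hence $\dim\ker M(x)$ is constant outside a discrete set. On a small disc avoiding that set, $\ker M(x)$ and $\ker M(x)^T$ have holomorphic bases. Let $v(x)$ and $h(x)$ be holomorphic sections of these two kernels. Differentiating $Mv=0$ and pairing with $h$ gives $\langle h,M_xv\rangle=0$, that is,
\[ \langle h,re^{\phi(\eta)}\rangle\,\langle e^{-\phi(\zeta)},v\rangle=0. \]
Both factors are holomorphic in $x$. So either the second vanishes identically for all sections $v$, or the first vanishes identically for all sections $h$.

Suppose the former. By \eqref{Mx} we have $Mv_x=-M_xv=0$, so $v_x$ is again a section. If $\langle\zeta^ne^{-\phi(\zeta)},v\rangle=0$ for all sections, differentiation in $x$ gives the same identity with $n+1$ in place of $n$. It therefore holds for all $n$. Expanding $e^{\phi(\zeta)}$ in powers of $\zeta$ shows that $v$ has vanishing moments, so $\ker M(x)=N$. In the other case the same argument gives $\ker M(x)^T=N'$, so $\dim\ker M(x)=\kappa+\dim N'$. This proves \eqref{dim}. Hence (c) implies (b), which implies (a).

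Assume (a)--(c), choose $\bt_0$ with $M(\bt_0)$ invertible, and put
\[ \tau(\bt)=\det\big(M(\bt)M(\bt_0)^{-1}\big). \]
This function is entire and has the stated zero set. With $f=\cL^{-1}r_\phi$, formula \eqref{Mx} gives
\[ \partial_x\log\tau=\operatorname{tr}(M^{-1}M_x)=-\frac1\pi\langle e^{-\phi(\zeta)},M^{-1}re^{\phi(\eta)}\rangle=-\frac1\pi\langle1,f\rangle. \]
So the two expressions in \eqref{u} agree. They equal $2\partial_x\chi_1$, where $\chi=1+\chi_1/\lambda+\cdots$ at infinity.

We check that the dressing argument of \cite{ZM85} remains valid with principal values. A pair $(\Pi,f)$, with $\Pi$ a polynomial, represents the function \eqref{chi} with $\Pi(\lambda)$ in place of $c$. Call the pair a solution if
\[ e^{\phi(\zeta)}f=re^{\phi(\eta)}\big(\Pi(\eta)+Cf\big). \]
Multiplication by $\lambda$ sends $(\Pi,f)$ to $(\lambda\Pi+\pi^{-1}\langle1,f\rangle,\,\zeta f)$. By \eqref{rank} it multiplies $\Pi(\eta)+Cf$ by $\eta$. Hence $\partial_x+\lambda$, $\partial_y+\lambda^2$ and $\partial_t+\lambda^3$ send holomorphic families of solutions to solutions. Where $\tau\ne0$, a solution with $\Pi=0$ is zero. Cancelling polynomial parts therefore shows that $\psi=e^\phi\chi$ satisfies
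\[ \psi_y=\psi_{xx}-u\psi,\qquad \psi_t=\psi_{xxx}-\tfrac32u\psi_x+u_0\psi \]
for some function $u_0(\bt)$. The commutator of these two linear operators is a differential operator in $x$ alone. It annihilates $\psi$ for all large $\lambda$, so it is zero. This is the Lax representation of \eqref{KP}.

It remains to prove the last two assertions. Let $f\in N$. If $K_\zeta$ has empty interior and connected complement, polynomials are dense in the continuous functions on $K_\zeta$ by Lavrentiev's theorem. The image of the measure $f\mu$ under $\zeta$ is then zero, so $Cf=0$ and $f=0$. If instead $K_\eta$ lies in the unbounded component of $\C\setminus K_\zeta$, we use that the Cauchy integral of $f$ vanishes on this component, and again $f=rCf=0$. The space $N'$ is treated in the same way. In the second situation $C$ has a bounded kernel and is compact, so $\cL$ is Fredholm of index zero. \qed

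\medskip
The condition $N=0$ can fail even without overlap. Take $\Sigma=[0,2\pi]$, $\zeta=e^{is}$, $\eta=e^{is}/2$ and $r=-e^{is}/2$. Then $Cr=1$ and $r\in N$, so $\cL(\bt)$ has a nontrivial nullspace for every $\bt$.

\subsection{Sectionally Holomorphic Solutions with Nonlocal Overlap}

Consider primitive data. Throughout, $E$ is the interior of an ellipse with foci $\pm1$, so thin that all $a_j,b_j$ are univalent near $\overline E$ and have disjoint images there. On the two copies of $I$ with index $j$, write $f=a_j'f_j$ and $f=b_j'\tilde f_j$. For $\chi$ as in \eqref{chi}, put $A_j=\chi\circ a_j$ and $B_j=\chi\circ b_j$ on $\overline E\setminus I$. The difference
\[ \frac{a_j'(s')}{a_j(s)-a_j(s')}-\frac1{s-s'} \]
is holomorphic in both variables. Therefore
\begin{equation}\label{local} A_j(s)=\frac1\pi\int_I\frac{f_j(s')\,ds'}{s-s'}+\text{a function holomorphic near }\overline E, \end{equation}
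and likewise for $B_j$ and $\tilde f_j$. The $L^2$ theory of the Hilbert transform shows that $C$ meets the requirement of Definition \ref{def1}. The boundary values from $\pm\operatorname{Im}s>0$ are
\begin{equation}\label{plemelj} A_j^\pm=A_j^0\mp if_j,\qquad B_j^\pm=B_j^0\mp i\tilde f_j, \end{equation}
where the superscript $0$ denotes the principal value. For $\phi=0$ the equation $\cL f=cr_\phi$ reads
\begin{equation}\label{system} f_j=p_jB_j^0,\qquad \tilde f_j=q_jA_j^0. \end{equation}
A nonzero phase replaces the weights by
\begin{equation}\label{weights} p_je^{\phi(b_j)-\phi(a_j)},\qquad q_je^{\phi(a_j)-\phi(b_j)}, \end{equation}
and leaves their product unchanged.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $Sf(s)=\frac1{\pi i}\,\mathrm{p.v.}\int_I\frac{f(s')\,ds'}{s'-s}$. We use the following case of the Gohberg--Krupnik symbol calculus \cite{GK92}. The $C^*$-algebra generated on $L^2(I)$ by $S$ and the continuous multipliers is, modulo compact operators, isomorphic to the algebra of continuous functions of $(s,\xi)$ on the boundary of the square $[-1,1]^2$. A multiplier $p$ has symbol $p(s)$, and $S$ has symbol $\xi$.

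By \eqref{local}, in the unknowns $f_j,\tilde f_j$ the operator $\cL(0)$ is a compact perturbation of
\[ \bigoplus_{j=1}^g\begin{pmatrix}1&ip_jS\\ iq_jS&1\end{pmatrix}. \]
The Schur complement of the $j$th block equals $T_j=1+p_jq_jS^2$ modulo compact operators. So $\cL(0)$ is Fredholm exactly when no function $1+p_j(s)q_j(s)\xi^2$ vanishes on the boundary of the square. The sides $\xi=\pm1$ and $s=\pm1$ give the two conditions in \eqref{crit}.

Since $S^T=-S$, the operator $T_j^T-T_j$ is compact. Thus $\operatorname{ind}T_j=\operatorname{ind}T_j^T=-\operatorname{ind}T_j$, and the index is zero. Finally, a finite union of disjoint arcs has empty interior and connected complement, so $N=N'=0$.
\end{proof}

\subsection{Existence and Uniqueness at All Real Points}

\begin{proof}[Proof of Theorem \ref{thm3}]
For real $\bt$ the weights \eqref{weights} are nonnegative, so we may take $\bt=0$. By Theorem \ref{thm2} the index is zero, and it suffices to prove injectivity. Suppose that $\cL f=0$ with $f\neq0$. The operator is real, so we may take $f$ real. The function \eqref{chi} with $c=0$ is then real on the real axis off the arcs. It vanishes at infinity, and by \eqref{plemelj} it is not identically zero. We count its zeros in two ways.

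Choose $E$ so that no $Q_j=A_jB_j$ vanishes on $\partial E$, and write $E\cap\R=(-\ell,\ell)$. Put $m_j^\pm=1$ if $Q_j(\pm\ell)<0$, and $m_j^\pm=0$ otherwise. Let $n$ be the number of zeros of $\chi$, with multiplicity, on the Riemann sphere outside all the sets $a_j(E)$ and $b_j(E)$.

\emph{Upper bound.} By \eqref{plemelj} and \eqref{system},
\[ -\operatorname{Im}Q_j^+=q_j(A_j^0)^2+p_j(B_j^0)^2\ge0. \]
A product of two Cauchy integrals of $L^2$ functions lies in the Hardy class $H^1$ of each half plane, so it is the Cauchy integral of its jump. With \eqref{local} this gives
\[ Q_j(s)=\int_I\frac{d\omega_j(s')}{s-s'}+h_j(s), \]
where $\omega_j$ is a finite nonnegative measure, and $h_j$ is holomorphic near $\overline E$ and real on $[-\ell,\ell]$.

Replace $\omega_j$ by a weakly close sum of $d\ge1$ positive point masses in $I$. This changes neither the winding number of $Q_j$ along $\partial E$ nor its signs at $\pm\ell$. The new function has $d$ simple poles with positive residues. It has a zero between any two consecutive poles. It has a further zero left of the first pole if $m_j^-=0$, and one right of the last pole if $m_j^+=1$. So its winding number is at least
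\[ (d-1)+(1-m_j^-)+m_j^+-d=m_j^+-m_j^-. \]
By the argument principle, $n$ is minus the sum of these winding numbers. Hence
\begin{equation}\label{upper} n\le\sum_j(m_j^--m_j^+). \end{equation}

\emph{Lower bound.} Call $k$ a child of $j$ if $J_k$ is maximal among the intervals properly contained in $J_j$. Let
\[ G_j=[b_j(-\ell),a_j(-\ell)]\ \setminus\bigcup_{k\text{ child of }j}\big(b_k(\ell),a_k(\ell)\big). \]
Since the $J_j$ are nested or disjoint, the $G_j$ are pairwise disjoint finite unions of closed intervals, and they avoid all the sets $a_i(E)$ and $b_i(E)$. The product of the values of $\chi$ at all endpoints of the intervals of $G_j$ is $Q_j(-\ell)\prod_kQ_k(\ell)$, where $k$ runs over the children of $j$. If $m_j^-=1$ and $m_k^+=0$ for all children, this product is negative, and $\chi$ has a zero in $G_j$. So in every case $G_j$ contains at least $m_j^--\sum_km_k^+$ zeros.

Each $k$ is a child of at most one $j$. Adding the zero at infinity, we obtain
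\[ n\ge1+\sum_j(m_j^--m_j^+), \]
which contradicts \eqref{upper}.
\end{proof}

\section{Finite Gap Solutions to the KP and (2+1)D KB Equations}

\subsection{Riemann Surfaces and Pairs of Arcs}

A \emph{cut system} on a compact Riemann surface $X$ of genus $g$ consists of disjoint annuli $\mathcal A_1,\dots,\mathcal A_g$ with conformal coordinates $w_j:\mathcal A_j\to\{1/\rho<|w|<\rho\}$, such that the complement $X^\circ$ of the circles $|w_j|=1$ is connected. One obtains a cut system by uniformizing annular neighborhoods of $g$ disjoint $a$-cycles. We decrease $\rho>1$ whenever convenient.

The surface $X^\circ$ is a sphere with $2g$ holes. The Joukowski map
\[ s=\tfrac12(w+w^{-1}) \]
sends each of the half annuli $1<|w|<\rho$ and $1/\rho<|w|<1$ conformally onto $E\setminus I$, for an ellipse $E$ with foci $\pm1$. Use it to glue a copy of $E$ to each of the $2g$ half annuli of $X^\circ$. The result is a compact Riemann surface $Y$ of genus zero.

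Given $P\in X^\circ$, let $\lambda$ be an isomorphism from $Y$ to the Riemann sphere with $\lambda(P)=\infty$. Let $a_j$ and $b_j$ be its restrictions to the copies of $E$ attached to $|w_j|>1$ and $|w_j|<1$. These are disjoint analytic arcs, and $\lambda$ identifies $X^\circ$ with their complement.

Every family of $2g$ disjoint analytic arcs arises in this way. Indeed, we can glue $g$ annuli to the complement of the arcs by setting $\lambda=a_j(s(w))$ for $|w|>1$ and $\lambda=b_j(s(w))$ for $|w|<1$. This gives a compact surface of genus $g$ with a cut system.

\subsection{Line Bundles and Reciprocal Weights}

Let $p_1,\dots,p_g$ be holomorphic and nonzero near $\overline E$. Define a line bundle $\Lambda_p$ on $X$, trivial over $X^\circ$ and over each $\mathcal A_j$, as follows. A section is given by a function $\psi$ on $X^\circ$ and functions $\Psi_j$ on $\mathcal A_j$ with
\begin{equation}\label{glue}
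\Psi_j=\begin{cases}(1-w^{-2})^{1/2}\,\psi,&|w|>1,\\[2pt] p_j(s)\,w^{-1}(1-w^2)^{1/2}\,\psi,&|w|<1.\end{cases}
\end{equation}
Here $w=w_j$ and the square roots are principal. We denote a section by its component $\psi$.

\begin{lemma}\label{lem1}
The bundle $\Lambda_p$ has degree $g$. Every line bundle of degree $g$ is isomorphic to some $\Lambda_p$ with constant $p_j$.
\end{lemma}

\begin{proof}
Apply the argument principle to a meromorphic section, using $\Psi_j$ on thin annuli about the cuts and $\psi$ on the rest of $X$. The winding numbers of $\psi$ cancel. Each $j$ then contributes the winding number of the first factor in \eqref{glue} minus that of the second, which is $0-(-1)=1$.

Write a given bundle as $\Lambda_1\otimes\mathcal O(\Delta)$, where $\Lambda_1$ has all $p_j=1$ and $\deg\Delta=0$. Let $\Omega$ be the differential of the third kind with residue divisor $\Delta$ and zero periods over circles $|w_j|=\mathrm{const}$ that avoid $\Delta$. Then $F=\exp\int\Omega$ is single valued on $X^\circ$. Its continuation from $|w_j|>1$ to $|w_j|<1$ equals $p_jF$ for a constant $p_j\neq0$, and its local branches have divisor $\Delta$. By \eqref{glue}, multiplication by $F$ is an isomorphism $\Lambda_1\otimes\mathcal O(\Delta)\to\Lambda_p$.
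\end{proof}

\begin{proposition}\label{prop}
Let $q_j=1/p_j$, and let $\phi$ be a rational function of $\lambda$ with no poles on the arcs. Formula \eqref{chi} and $\psi=e^\phi\chi$ give a bijection between
\begin{itemize}
\item pairs $(c,f)\in\C\times L^2(\mu)$ with $\cL f=cr_\phi$, and
\item sections $\psi$ of $\Lambda_p$, holomorphic away from the poles of $\phi$, for which $e^{-\phi}\psi$ is holomorphic at these poles.
\end{itemize}
The operator $\cL$ is invertible if and only if no nonzero section of this kind has $(e^{-\phi}\psi)(P)=0$.
\end{proposition}

\begin{proof}
Replacing $\psi$ by $e^{-\phi}\psi$ and $\Psi_j$ by $e^{-\phi(a_j(s))}\Psi_j$ changes $p_j$ in \eqref{glue} exactly as in \eqref{weights}. So we may assume $\phi=0$.

Since $p_jq_j=1$, the formulas \eqref{plemelj} show that \eqref{system} is equivalent to
\begin{equation}\label{cross} A_j^+=-ip_jB_j^-,\qquad A_j^-=ip_jB_j^+. \end{equation}
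On the upper half of the circle $|w|=1$, the boundary values of $\chi$ from outside and inside are $A_j^+$ and $B_j^-$. On the lower half they are $A_j^-$ and $B_j^+$. Also
\[ \frac{w^{-1}(1-w^2)^{1/2}}{(1-w^{-2})^{1/2}}=\mp i\qquad\text{for }|w|=1,\ \pm\operatorname{Im}w>0. \]
Thus \eqref{cross} says exactly that the two expressions in \eqref{glue}, with $\psi=\chi$, have equal boundary values.

Let $\chi$ be a holomorphic section. It is continuous up to each side of the open arcs, and by \eqref{glue} it is $O(|1-s^2|^{-1/4})$ at their ends. Cauchy's formula writes it in the form \eqref{chi} with $f\in L^2$. It satisfies \eqref{cross}, so $\cL f=cr$.

Conversely, let $\cL f=cr$. By \eqref{local}, $A_j$ and $B_j$ are locally of Hardy class $H^2$ on both sides of $I$. By \eqref{cross} and Morera's theorem, the function $\Psi_j$ defined by \eqref{glue} is holomorphic on $\mathcal A_j\setminus\{\pm1\}$. Both $|ds/dw|$ and $|1-w^2|$ are comparable to $|1-s^2|^{1/2}$, so
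\[ \iint_{\mathcal A_j}|\Psi_j|^2\,d^2w\le\mathrm{const}\iint_E\frac{|A_j|^2+|B_j|^2}{|1-s^2|^{1/2}}\,d^2s. \]
The right side is finite, because $|1-s^2|\ge|\operatorname{Im}s|$ and the $L^2$ norms of $A_j,B_j$ on horizontal segments are bounded. Isolated singularities of a square integrable holomorphic function are removable. Hence $\chi$ is a holomorphic section.

The last assertion follows because $c=\chi(P)$, and because $\cL$ is Fredholm of index zero by Theorem \ref{thm2}.
\end{proof}

\subsection{The KP Equation}

We recall Krichever's construction \cite{K77}; see also \cite{SW85,BBEIM94}. A \emph{Baker--Akhiezer section} for $(X,P,k,\Lambda)$ is a holomorphic section $\psi$ of $\Lambda$ over $X\setminus\{P\}$ such that $e^{-\phi(k)}\psi$ is holomorphic at $P$. There is a nonzero one with $e^{-\phi(k)}\psi$ vanishing at $P$ if and only if the theta function in \eqref{theta} vanishes. Otherwise exactly one has the form
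\[ \psi=e^{\phi(k)}\big(1+\xi_1(\bt)k^{-1}+\cdots\big) \]
in a fixed local frame, and the solution \eqref{theta} equals $2\partial_x\xi_1$. A change of frame adds a constant to $\xi_1$.

\begin{proof}[Proof of Theorem \ref{thm4}]
(ii) Construct $X$ from the arcs, and take $P=\infty$, $k=\lambda$ and $\Lambda=\Lambda_p$. By Proposition \ref{prop}, $\cL(\bt)$ is invertible exactly where the theta function is nonzero, and there $e^\phi\chi$ is the normalized Baker--Akhiezer section. Hence $\chi_1=\xi_1$, and \eqref{u} equals \eqref{theta}.

(i) Take a cut system with $P\in X^\circ$. By Lemma \ref{lem1}, $\Lambda\cong\Lambda_p$ with constant $p_j$. Let $\tilde u$ be the solution \eqref{u} for the resulting arcs and the weights $p_j$, $q_j=1/p_j$, where we use the affine freedom in $\lambda$ to arrange
\[ k=\lambda+\gamma\lambda^{-1}+O(\lambda^{-2}). \]
Then
\[ kx+k^2y+k^3t=\lambda(x+3\gamma t)+\lambda^2y+\lambda^3t+l_0+\frac{\gamma x+l_1}{\lambda}+O(\lambda^{-2}), \]
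where $l_0,l_1$ depend only on $y,t$. So the Baker--Akhiezer sections for $k$ at $(x,y,t)$ are those for $\lambda$ at $(x+3\gamma t,y,t)$. By Proposition \ref{prop}, $\chi_1(x+3\gamma t,y,t)=\xi_1+\gamma x+l_1$. The solution \eqref{theta} is therefore
\begin{equation}\label{galilei} \tilde u(x+3\gamma t,y,t)-2\gamma. \end{equation}
By Lemma \ref{lem2} in the appendix, the cut system can be chosen with $\gamma=0$. Both assertions of (i) follow.

(iii) The ovals divide $X$ into two planar halves. In one half, join $O_0$ to $O_1,\dots,O_g$ by disjoint paths avoiding $P$. With their mirror images these form $g$ loops with connected complement. Uniformize thin disjoint $\sigma$-invariant annuli about the loops. On each annulus $\sigma$ preserves both boundary components, so it is a reflection in a line. After a rotation we have $w_j\circ\sigma=\bar w_j$, and the point $w_j=-1$ lies on $O_j$.

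The involution now passes to $Y$. The normalization $\lambda=k+O(1/k)$ determines $\lambda$, so $\lambda\circ\sigma=\bar\lambda$. Hence $\gamma$ and the arcs are real. The oval $O_j$ meets the cuts only at $w_j=-1$. Its image is therefore a bounded open interval with ends $a_j(-1)$ and $b_j(-1)$ that meets no arc. Replacing $w_j$ by $1/w_j$ if necessary, we get $b_j(-1)<a_j(-1)$. It follows that $a_j'>0>b_j'$ and that the $J_j$ are disjoint.

In view of \eqref{galilei}, it remains to show that the $p_j$ can be taken positive. The transition functions of $\Lambda_1$ commute with conjugation, and its degree is $g$. By the Riemann--Roch theorem it has a nonzero holomorphic section $\psi$, which we may take real. For real $w$ near $-1$, the two factors in \eqref{glue} have opposite signs. So either $\Psi_j(-1)=0$, or $\psi$ changes sign between $b_j(-1)$ and $a_j(-1)$. The divisor $D_1$ of this section thus has exactly one point on each of $O_1,\dots,O_g$.

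Apply the proof of Lemma \ref{lem1} with $\Delta=D-D_1$. Uniqueness of $\Omega$ gives $\sigma^*\Omega=\overline\Omega$, so $F=\exp\int_P\Omega$ is real on the ovals. Continued once around $O_j$, it passes one simple zero and one simple pole, or neither. Its multiplier $p_j^{\pm1}$ is therefore positive.
\end{proof}

\subsection{The (2+1)D KB System}

The KB hierarchy is dressed with phases $\sum_n(u_n\lambda^n+v_n\lambda^{-n})$ \cite{NZ20,N21}. Its finite gap wave functions are two point Baker--Akhiezer sections of a bundle $\Lambda$ of degree $g$. For the (2+1)D system, with space variables $x_1,x_2$ and parameters $\alpha,\beta$, they have the exponential factors
\[ e^{k_1x_1+\alpha k_1^2t}\ \text{ at }P_1,\qquad e^{k_2x_2+\beta k_2^2t}\ \text{ at }P_2, \]
where $1/k_1,1/k_2$ are local parameters at distinct points of an arbitrary surface $X$.

Take a cut system that avoids both points. Choose $\lambda$ with $\lambda(P_1)=\infty$ and $\lambda(P_2)=0$, scaled so that
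\[ k_1=\lambda+c_1+O(\lambda^{-1}),\qquad k_2=a\lambda^{-1}+c_2+O(\lambda). \]
At its own point, each of the two exponents differs by a holomorphic function from
\[ \phi=(x_1+2\alpha c_1t)\lambda+\alpha t\lambda^2+a(x_2+2\beta c_2t)\lambda^{-1}+\beta a^2t\lambda^{-2}, \]
which is a phase of the KB hierarchy. By Lemma \ref{lem1} and Proposition \ref{prop}, the two point Baker--Akhiezer sections are exactly the functions $e^\phi\chi$ with $\cL f=cr_\phi$. The data are again $g$ pairs of arcs with constant reciprocal weights, and they do not depend on $x_1,x_2,t$.

\section{Conclusions}

The nullspace assumption of \cite{N21} can be replaced by a criterion that does not involve $x,y,t$. For primitive data the criterion is \eqref{crit}, and for positive data there are no real exceptional points. Within the primitive data, the constant weights with $p_jq_j=1$ give exactly the finite gap solutions of KP on smooth spectral curves.

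Some questions remain. The arcs in Theorem \ref{thm4} come from uniformization, and we have no closed formula for them. Theorem \ref{thm3} gives smoothness on $\R^3$ but no uniform bound on $u$. For overlaps more general than those of Definition \ref{def2}, Theorem \ref{thm1} applies, but condition (c) has to be checked separately.

\appendix

\section{Matching the Local Parameter}

\begin{lemma}\label{lem2}
For any $(X,P,k)$ with $g\ge1$ there is a cut system with $P\in X^\circ$ for which $\lambda$ can be chosen with $\lambda=k+O(k^{-2})$ at $P$.
\end{lemma}

\begin{proof}
Write $\{\cdot,\cdot\}$ for the Schwarzian derivative. It suffices to make the Schwarzian derivatives of $\lambda$ and $k$ agree at $P$ in some coordinate. A M\"obius change of $\lambda$ then gives $1/\lambda=1/k+O(k^{-4})$. We vary the first cut and use a winding number argument.

\emph{A model.} The function $G(w)=e^{2w}$ is univalent for $|w|<\pi/2$. It maps the unit circle to an analytic Jordan curve $\Gamma$, which has a vertical tangent at $e^2$ with the interior on the left. With $s=(w+w^{-1})/2$, put
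\[ h(w)=\{s,w\}-\{G,w\}=2-\frac6{(w^2-1)^2}. \]
This function has a simple zero at $v_0=i(\sqrt3-1)^{1/2}$. Let $\mathcal V$ be a closed disc about $v_0$ that lies in $0<|w|<1$ and contains no other zero.

\emph{A family of cut systems.} Start with a cut system whose first circle passes through $P$. Call its first annulus $\mathcal A$ and the coordinate there $z$, so that $1/\rho<|z|<\rho$ and $z(P)=1$. For $v\in\mathcal V$ and small $\delta>0$, put
\[ Z=e^2+\delta\,\frac{\nu z+1}{\nu z-1},\qquad \nu=\frac{G(v)-e^2+\delta}{G(v)-e^2-\delta}=1+O(\delta). \]
Then $Z(P)=G(v)$, and $Z$ maps $\mathcal A$ onto the sphere minus two closed discs $K_-$ and $K_+$. These discs lie within $O(\delta)$ of $e^2$. They are to the left and right of the line $\operatorname{Re}Z=e^2$, at distances from it comparable to $\delta$. At this scale $\Gamma$ deviates from the line by $O(\delta^2)$. So for small $\delta$ and all $v\in\mathcal V$, the disc $K_-$ is inside $\Gamma$ and $K_+$ is outside.

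Hence $Z^{-1}(\Gamma)$ is a core curve of $\mathcal A$. Take $w_1=G^{-1}\circ Z$ on a thin annulus about this curve, and keep the other annuli. This is a cut system. Let $Y_v$ be its sphere and $\lambda$ a uniformizing function.

\emph{The limit $\delta\to0$.} The coordinate $w_1$ extends to the part of $\mathcal A$ inside $\Gamma$. It maps this part onto the unit disc minus $G^{-1}(K_-)$, and $w_1(P)=v$. Thus $s(w_1)$, extended over the attached ellipse, identifies an open subset of $Y_v$ with the sphere minus $s(G^{-1}(K_-))$. The omitted set lies in a disc $|s-1|\le\varepsilon$, where $\varepsilon\to0$ as $\delta\to0$, uniformly in $v$. So $\lambda$ is a univalent meromorphic function of $s$ outside this disc. The Kraus--Nehari inequality \cite{L87}, transferred to the exterior of the disc, gives
\[ |\{\lambda,s\}|\le\frac{6\varepsilon^2}{(|s-1|^2-\varepsilon^2)^2}. \]
Also $|dZ/dz|$ is comparable to $1/\delta$ at $P$, so $\{k,Z\}(P)=O(\delta^2)$. By the chain rule,
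\begin{align*}
h_\delta(v)&:=\{\lambda,w_1\}(P)-\{k,w_1\}(P)\\
&\phantom{:}=h(v)+\{\lambda,s\}(P)\,s'(v)^2-\{k,Z\}(P)\,G'(v)^2
\end{align*}
tends to $h(v)$ uniformly on $\mathcal V$.

\emph{Continuity in $v$.} Fix $\delta$, let $v_n\to v$, and normalize the corresponding functions by $\lambda_n=k+O(1/k)$. For large $n$ the spheres $Y_{v_n}$ are covered by the same charts, namely $X$ minus thin collars of the cuts and $2g$ ellipses. The transition maps converge to those of $Y_v$.

On the first chart the $\lambda_n$ are univalent with a common normalized pole, so they form a normal family by Koebe's theorem. The maximum principle extends this to the ellipses. Any limit is a meromorphic function on $Y_v$ whose only pole is $P$, and it has the same normalization. There is only one such function, so the whole sequence converges to it. Hence $h_\delta$ is continuous.

For small $\delta$, the winding number of $h_\delta$ along $\partial\mathcal V$ equals that of $h$, which is one. So $h_\delta$ has a zero in $\mathcal V$.
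\end{proof}

\begin{thebibliography}{99}

\bibitem{ABF83} M. J. Ablowitz, D. Bar Yaacov and A. S. Fokas, \emph{On the inverse scattering transform for the Kadomtsev--Petviashvili equation}, Stud. Appl. Math. 69 (1983), 135--143.

\bibitem{BBEIM94} E. D. Belokolos, A. I. Bobenko, V. Z. Enol'skii, A. R. Its and V. B. Matveev, \emph{Algebro-Geometric Approach to Nonlinear Integrable Equations}, Springer, 1994.

\bibitem{BGO23} M. Bertola, T. Grava and G. Orsatti, \emph{Integrable operators, $\overline\partial$-problems, KP and NLS hierarchy}, arXiv:2307.13119.

\bibitem{DN89} B. A. Dubrovin and S. M. Natanzon, \emph{Real theta-function solutions of the Kadomtsev--Petviashvili equation}, Math. USSR Izv. 32 (1989), 269--288.

\bibitem{DZZ16} S. Dyachenko, D. Zakharov and V. Zakharov, \emph{Primitive potentials and bounded solutions of the KdV equation}, Physica D 333 (2016), 148--156.

\bibitem{GK04} M. Gekhtman and A. Kasman, \emph{Integrable systems and rank one conditions for rectangular matrices}, arXiv:math-ph/0408038.

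\bibitem{GGJM21} M. Girotti, T. Grava, R. Jenkins and K. T.-R. McLaughlin, \emph{Rigorous asymptotics of a KdV soliton gas}, Comm. Math. Phys. 384 (2021), 733--784.

\bibitem{GK92} I. Gohberg and N. Krupnik, \emph{One-Dimensional Linear Singular Integral Equations}, Vol. II, Birkh\"auser, 1992.

\bibitem{K77} I. M. Krichever, \emph{Methods of algebraic geometry in the theory of non-linear equations}, Russian Math. Surveys 32 (1977), no. 6, 185--213.

\bibitem{L87} O. Lehto, \emph{Univalent Functions and Teichm\"uller Spaces}, Springer, 1987.

\bibitem{LYY26} H. Liu, Z. You and X. Yuan, \emph{A parameterization of small amplitude KP finite gap solutions via classical Schottky uniformization and persistence of one and two gap solutions}, arXiv:2608.20721.

\bibitem{N20} P. V. Nabelek, \emph{Algebro-geometric finite gap solutions to the Korteweg--de Vries equation as primitive solutions}, arXiv:1907.09667.

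\bibitem{N21} P. V. Nabelek, \emph{On solutions to the nonlocal $\overline\partial$-problem and (2+1) dimensional completely integrable systems}, arXiv:2008.13237.

\bibitem{N20b} P. V. Nabelek, \emph{Distributions supported on fractal sets and solutions to the Kadomtsev--Petviashvili equation}, arXiv:2009.05864.

\bibitem{NZ20} P. V. Nabelek and V. E. Zakharov, \emph{Solutions to the Kaup--Broer system and its 2+1 dimensional integrable generalization via the dressing method}, arXiv:1909.04804.

\bibitem{PS88} C. P\"oppe and D. H. Sattinger, \emph{Fredholm determinants and the $\tau$ function for the Kadomtsev--Petviashvili hierarchy}, Publ. Res. Inst. Math. Sci. 24 (1988), 505--538.

\bibitem{SW85} G. Segal and G. Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES 61 (1985), 5--65.

\bibitem{YGJ26} D. Yan, X. Geng and M. Jia, \emph{Long-time asymptotics of a full Camassa--Holm soliton gas}, arXiv:2606.10727.

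\bibitem{ZM85} V. E. Zakharov and S. V. Manakov, \emph{Construction of higher-dimensional nonlinear integrable systems and of their solutions}, Funct. Anal. Appl. 19 (1985), 89--101.

\end{thebibliography}

\end{document}
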